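\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ro}{\mathring{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
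\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp bounds for the pre-Einstein derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolayevsky proved that the pre-Einstein derivation $\phi$ of an Einstein nilradical has positive rational
eigenvalues. We show that the numbers which occur are exactly the rationals in $(0,2)$, and that
$\Tr\phi\ge\frac13(2n+r)$ for an Einstein nilradical of dimension $n$ and rank $r$. Equality holds precisely for
the real forms of nilradicals of Borel subalgebras, where it is the strange formula of Freudenthal and de Vries.
A similar inequality, with a Casimir operator, characterizes the nilradicals of all parabolic subalgebras.
The proofs rest on a matrix Riccati inequality which holds along the Ricci flow on every nilmanifold.
As an application, we prove that all nilsolitons, and all solvsolitons of dimension greater than $40$,
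are strictly linearly stable.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The study of homogeneous Einstein manifolds of negative scalar curvature is now a problem about nilpotent Lie
algebras. Every such manifold is a solvmanifold \cite{BL1,BL2}, and it can be recovered from the nilradical of its
Lie algebra by adjoining commuting symmetric derivations \cite{Heb,La2}. The nilpotent Lie algebras which arise are
called \emph{Einstein nilradicals}. By \cite{La1}, they are the ones carrying a \emph{nilsoliton} inner product,
that is, an inner product with $\ric\in\br\id+\Der(\n)$.

The basic invariant in this problem is Nikolayevsky's \emph{pre-Einstein derivation}: a semisimple derivation
$\phi$ with real eigenvalues such that $\Tr(\phi\psi)=\Tr\psi$ for all $\psi\in\Der(\n)$. The main result of
\cite{Ni2} has two parts. By \cite[Theorem~1]{Ni2}, $\phi$ exists, is unique up to automorphism and has rational
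eigenvalues; for an Einstein nilradical it is proportional to the nilsoliton derivation and satisfies
\begin{equation}\label{eq:old}
\phi>0,\qquad \ad_\phi\ge0 .
\end{equation}
(Inequalities for operators refer to eigenvalues, and $A\le F$ means $F-A\ge0$.) By \cite[Theorem~2]{Ni2}, $\n$ is
an Einstein nilradical exactly when its Lie bracket has a closed orbit under a group $G_\phi$ determined by $\phi$.

Some further restrictions on $\phi$ are known. Its centralizer in $\Der(\n)$ must be reductive (see \cite{Jab}).
Its eigenvalues and multiplicities must satisfy a convex cone condition \cite[Lemma~1]{Ni1}. If $[\n,\n]$ is abelian
and nonzero, the trace of $\phi$ on $[\n,\n]$ must exceed $\dim[\n,\n]$ \cite[Section~6]{CCZ2}.
We consider the following questions.
\begin{enumerate}[(A)]
\item Which numbers are eigenvalues of $\phi$ for some Einstein nilradical, and how small can $\Tr\phi$ be?
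\item Which Einstein nilradicals are extremal?
\end{enumerate}

\begin{definition}\label{d:cas}
For a subalgebra $\lf\subset\Der(\n)$ with Killing form $B_\lf$, put
\[
\kappa(A,F)=\Tr(AF)+\tfrac12B_\lf(A,F),\qquad A,F\in\lf .
\]
If $\kappa$ is nondegenerate, the \emph{Casimir operator} of $\lf$ is $C_\lf=\sum_aA_aA^a\in\End(\n)$, where
$\{A_a\}$ and $\{A^a\}$ are $\kappa$-dual bases. The \emph{rank} of $\n$ is the dimension of a maximal torus of
$\Der(\n^\bc)$.
\end{definition}

Our main theorem replaces the inequality $\phi>0$ of \cite[Theorem~1]{Ni2} by optimal two-sided bounds and answers
both questions. Its statement involves only the Lie algebra structure.

\begin{theorem}\label{t:main}
Let $\n$ be an Einstein nilradical of dimension $n$ and rank $r$, with a pre-Einstein derivation $\phi$. Then the
Casimir operator $C$ of the centralizer of $\phi$ in $\Der(\n)$ is defined, $C>0$, and the following holds.
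\begin{enumerate}[\rm 1.]
\item $C\le\phi\le2\id-C$.
\item
\begin{enumerate}[\rm(a)]
\item $\Tr\phi\ge\frac13(2n+\Tr C)$, with equality if and only if $\n$ is the nilradical of a parabolic subalgebra
of a real semisimple Lie algebra.
\item $\Tr\phi\ge\frac13(2n+r)$, with equality if and only if $\n^\bc$ is the nilradical of a Borel subalgebra of a
complex semisimple Lie algebra.
\end{enumerate}
\item For every $k$, the eigenvalues of $\phi$ on the homology $H_k(\n)$ lie in $[k-n+\Tr\phi,\,k]$.
\item As $\n$ runs over all Einstein nilradicals, the eigenvalues of $\phi$ fill exactly the set
$\mathbb Q\cap(0,2)$, and the ratios $\frac1n\Tr\phi$ fill exactly the set $\mathbb Q\cap(\frac23,1]$.
\end{enumerate}
\end{theorem}

Nilradicals of parabolic subalgebras are Einstein nilradicals by a theorem of Tamaru \cite{Tam}; assertion 2(a)
singles them out by one equation. For the nilradical of a Borel subalgebra of $\g$ one has $2n+r=\dim\g$ and
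$\Tr\phi=8|\rho|^2$, where $\rho$ is the half-sum of the positive roots and the norm is given by the Killing form.
The equality in 2(b) is then the strange formula $|\rho|^2=\frac1{24}\dim\g$ \cite{FV}. The conditions of
Theorem~\ref{t:main} are necessary ones, and we do not claim that they are sufficient. They follow neither from the
cone condition, nor from \eqref{eq:old} together with reductivity (Examples~\ref{ex:types} and \ref{ex:tail}).

The key identity in the proof holds for every inner product on every nilpotent Lie algebra. This gives estimates
with no soliton assumption.

\begin{theorem}\label{t:flow}
Let $g$ be a left-invariant metric on a nilpotent Lie group of dimension $n$.
\begin{enumerate}[\rm 1.]
\item $\scal^2\le\frac n3\|\ric\|^2$.
\item Along the left-invariant Ricci flow with $g(0)=g$, for all $t>0$,
\[
-\frac1{2t}\id\le\ric\le\frac1{2t}\id,\qquad \scal\ge-\frac n{6t}.
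\]
\end{enumerate}
None of the constants $\frac13,\frac12,\frac16$ can be replaced by a smaller one independent of $n$.
\end{theorem}

Lauret and Will \cite[Section~3.1]{LW} placed the maximum of $\scal^2/\|\ric\|^2$ over $n$-dimensional nilmanifolds
between $\frac n5$ and $n-1$, for $n\ge7$. Along the flow, Lauret \cite{La3} proved $\scal\ge-\frac n{2t}$ and a
curvature bound $C_n/t$, with $C_n$ depending on the dimension.

Our application concerns the stability of \emph{solvsolitons}, the simply connected solvmanifolds with
$\ric=-\id+D$ for a derivation $D$ (after scaling). Jablonski, Petersen and Williams \cite{JPW} proved strict linear
stability for several classes, among them the two-step nilsolitons and the nilsolitons of dimension at most six, and
left the general case open. The definition is recalled in Section~\ref{s:appl}.

\begin{theorem}\label{t:stab}
{\ }
\begin{enumerate}[\rm 1.]
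\item Every nilsoliton is strictly linearly stable.
\item Every solvsoliton of dimension greater than $40$ is strictly linearly stable. In particular, so is every
homogeneous Einstein manifold of negative scalar curvature and of dimension greater than $40$.
\item In every dimension, $|\sec|\le\frac52$ for a solvsoliton with $\ric=-\id+D$, and $|\sec|\le\frac5{4t}$ along
the flow of Theorem~\ref{t:flow}.
\end{enumerate}
\end{theorem}

We do not settle the stability of non-nilpotent solvsolitons of dimension at most $40$.

The idea of the proof of Theorem~\ref{t:main} is to treat $\n$ as if it were the nilradical of a parabolic
subalgebra with Levi factor $\lf$. This dictates a bracket on $\bar\n\oplus\lf\oplus\n$, where $\bar\n$ is a second
copy of $\n$. The Jacobi identity usually fails, but the squared norm of its defect can be computed exactly. The
$\lf$-component of this bracket is Faulkner's construction \cite{Fau}, and the treatment of the Jacobi identity as
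the vanishing of a four-form follows \cite{Ko2}. We also use a Bochner formula (Lemma~\ref{l:boch}) in the spirit of
\cite{Ko1}. Its degree two case is due to Chen, Chen and Zhu \cite[Lemma~3.1]{CCZ1}, \cite[Lemma~3.1]{CCZ2}, who
applied it to the torsion of generalized Ricci solitons. The weak bound $\phi\le2\id$ and the upper bound on
$H_2(\n)$ can already be deduced from their identity.

Section~\ref{s:facts} fixes the notation and collects the facts we need. Theorems~\ref{t:main} and \ref{t:flow} are
proved in Section~\ref{s:proof}, and Theorem~\ref{t:stab} in Section~\ref{s:appl}.

\section{Einstein nilradicals}
\label{s:facts}

Let $\n$ be a metric nilpotent Lie algebra with bracket $\mu$ and an orthonormal basis $\{E_i\}$. Define
skew-symmetric operators $J_X$ by $J_XY=\ad_Y^*X$, and nonnegative symmetric operators $P,Q,K$ by
\begin{equation}\label{eq:PQ}
\la PX,Y\ra=\tfrac14\Tr(J_X^*J_Y),\qquad \la QX,Y\ra=\tfrac12\Tr(\ad_X^*\ad_Y),\qquad K=P+Q .
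\end{equation}
Thus $4PX=\sum_{i,j}\la X,[E_i,E_j]\ra[E_i,E_j]=\sum_i[E_i,J_XE_i]$. The usual formula for the Ricci operator
\cite[Section~2]{Ni2} reads $\ric=P-Q$. Since $\Tr Q=2\Tr P$,
\begin{equation}\label{eq:K}
-K\le\ric\le K,\qquad \Tr K=-3\scal .
\end{equation}

For skew-symmetric bilinear maps put $\la\nu,\nu'\ra=\sum_{i,j}\la\nu(E_i,E_j),\nu'(E_i,E_j)\ra$, so that
$\scal=-\frac14\|\mu\|^2$. An endomorphism $A$ acts on them by
$A.\nu=A\nu(\cdot,\cdot)-\nu(A\cdot,\cdot)-\nu(\cdot,A\cdot)$, and the adjoint of this action is the action of $A^*$.
The operators $\ad_X$ and $J_X$ of the bracket $A.\mu$ are, respectively,
\begin{equation}\label{eq:var}
[A,\ad_X]-\ad_{AX}\qquad\text{and}\qquad J_{A^*X}-J_XA-A^*J_X .
\end{equation}
One has $4\Tr(\ric A)=\la A.\mu,\mu\ra$ for all $A\in\End(\n)$. This gives the well-known identities
\begin{equation}\label{eq:der}
\Tr(\ric A)=0,\qquad 4\Tr(\ric\,[A,A^*])=\|A^*.\mu\|^2,\qquad A\in\Der(\n).
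\end{equation}
A derivation preserves the lower central series, while $\ad_X$ maps each of its terms to the next one. Hence
\begin{equation}\label{eq:nil}
\Tr(\ad_XA)=0,\qquad X\in\n,\ A\in\Der(\n).
\end{equation}

By \cite{La1} and \cite[Theorem~1]{Ni2}, an Einstein nilradical with a pre-Einstein derivation $\phi$ has an inner
product for which
\begin{equation}\label{eq:sol}
\ric=\phi-\id ,
\end{equation}
and $\phi>0$. Conversely, if $\ric+\id$ is a derivation, then it is pre-Einstein by \eqref{eq:der}.

We call a subalgebra of $\Der(\n)$ \emph{self-adjoint} if it is closed under $A\mapsto A^*$. The next lemma consists
of standard facts.

\begin{lemma}\label{l:cas}
{\ }
\begin{enumerate}[\rm 1.]
\item Let $\lf\subset\Der(\n)$ be self-adjoint. Then $\kappa(A,F^*)$ is an inner product on $\lf$. If $\{A_a\}$ is
orthonormal for it, then $C_\lf=\sum_aA_a^*A_a=\sum_aA_aA_a^*$. The operators $P,Q,C_\lf$ commute with $\lf$, and
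\begin{equation}\label{eq:cas}
\sum\nolimits_a\bigl(\Tr(A_a^*A)A_a-A_a^*AA_a\bigr)=(\id-C_\lf)A,\qquad A\in\lf .
\end{equation}
If $\lf$ is abelian, then $\Tr C_\lf=\dim\lf$.
\item If \eqref{eq:sol} holds, then the centralizer of $\phi$ in $\Der(\n)$ is self-adjoint. It has a self-adjoint
abelian subalgebra $\tg\ni\phi$ whose dimension is the rank of $\n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The form $\kappa$ is invariant, and it is preserved by the automorphism $A\mapsto-A^*$. The adjoint of $\ad_A$ on
$\lf$ relative to $\Tr(AF^*)$ is $\ad_{A^*}$, so $B_\lf(A,A^*)\ge0$. Therefore $\kappa(A,F^*)$ is an inner product,
and $\{A_a^*\}$ is $\kappa$-dual to $\{A_a\}$. The tensor $\sum_aA_a\otimes A_a^*$ is then symmetric and
$\lf$-invariant. This gives both formulas for $C_\lf$ and shows that $C_\lf$ commutes with $\lf$. If $\lf$ is
abelian, then $\Tr(A_aA_a^*)=1$ for each $a$.

For $A\in\lf$, \eqref{eq:var} gives $\ad_{AX}=[A,\ad_X]$ and $J_{AX}=AJ_X+J_XA^*$, and the same holds for $A^*$. By
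\eqref{eq:PQ}, $\la QAX,Y\ra=\la QX,A^*Y\ra$ and $\la PAX,Y\ra=\la PX,A^*Y\ra$, so $A$ commutes with $Q$ and $P$.

Put $A'=\sum_a\Tr(A_a^*A)A_a$ and $A''=\sum_a[A_a^*,[A_a,A]]=2C_\lf A-2\sum_aA_a^*AA_a$. For $F\in\lf$ we have
$\kappa(A',F)=\Tr(AF)$ and $\kappa(A'',F)=\sum_a\kappa([F,[A,A_a]],A_a^*)=B_\lf(A,F)$. Hence $A=A'+\frac12A''$,
which is \eqref{eq:cas}.

2. A derivation $A$ commuting with $\phi$ commutes with $\ric$, so $A^*\in\Der(\n)$ by \eqref{eq:der}. Let $\tg$ be
maximal among the self-adjoint abelian subalgebras containing $\phi$. If a derivation commutes with $\tg$, then its
symmetric and skew-symmetric parts are derivations commuting with $\tg$, and so they lie in $\tg$. Thus $\tg$
consists of normal operators and is its own centralizer, so $\tg^\bc$ is a maximal torus of $\Der(\n^\bc)$.
\end{proof}

\section{The Jacobi defect. Proof of Theorems~\ref{t:main} and \ref{t:flow}}
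\label{s:proof}

In Lemmas~\ref{l:boch}--\ref{l:contr}, the inner product on $\n$ is arbitrary. Identify $\n^*$ with $\n$, and give
$\wedge\n$ the inner product for which the monomials in the $E_i$ are orthonormal. Let $d$ be the
Chevalley--Eilenberg differential, $\varepsilon(\omega)$ the exterior multiplication by $\omega$, and
$\iota(\omega)=\varepsilon(\omega)^*$. Write $\widehat A$ for the derivation of $\wedge\n$ extending $A\in\End(\n)$.

\begin{lemma}\label{l:boch}
For every $\omega\in\wedge\n$,
\[
\|d\omega\|^2+\|d^*\omega\|^2=2\la\widehat{\ric}\,\omega,\omega\ra
+\sum\nolimits_m\|\widehat{\ad}_{E_m}\omega\|^2+\sum\nolimits_k\|\iota(dE_k)\omega\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_k=\varepsilon(E_k)$, $\iota_k=\iota(E_k)$, $\omega_k=dE_k$ and
$v_{mk}=\iota_m\omega_k=-\ad_{E_m}^*E_k$. Then $d=\sum_k\varepsilon(\omega_k)\iota_k$, and
$\iota_k\varepsilon_l+\varepsilon_l\iota_k=\delta_{kl}$ gives
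\[
dd^*+d^*d=\sum\nolimits_k\varepsilon(\omega_k)\iota(\omega_k)
+\sum\nolimits_{k,l}\varepsilon_l\,[\iota(\omega_l),\varepsilon(\omega_k)]\,\iota_k .
\]
For two-forms, $[\iota(\beta),\varepsilon(\alpha)]=\la\alpha,\beta\ra-\sum_m\varepsilon(\iota_m\alpha)
\iota(\iota_m\beta)$, as one checks on monomials. Since $\la\omega_k,\omega_l\ra=2\la PE_k,E_l\ra$, the second sum
equals $2\widehat P-\Gamma$, where $\Gamma=\sum_{k,l,m}\varepsilon_l\varepsilon(v_{mk})\iota(v_{ml})\iota_k$.

Now let $\mathcal L_m=\sum_k\varepsilon(v_{mk})\iota_k$, so that $\mathcal L_m^*=-\widehat{\ad}_{E_m}$. Then
\[
\sum\nolimits_m\mathcal L_m\mathcal L_m^*=\sum\nolimits_{k,m}\varepsilon(v_{mk})\iota(v_{mk})-\Gamma
=2\widehat Q-\Gamma .
\]
Eliminating $\Gamma$ and using $\ric=P-Q$ proves the lemma.
\end{proof}

For $X\in\n$ define skew-symmetric bilinear maps
\[
T_X=\ad_X^*.\,\mu,\qquad S_X(Y,Z)=\ad_{J_XY}^*Z-\ad_{J_XZ}^*Y,\qquad W_X=T_X-S_X .
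\]
By \eqref{eq:var},
\begin{equation}\label{eq:T}
T_X(Y,\cdot)=[\ad_X^*,\ad_Y]-\ad_{\ad_X^*Y}.
\end{equation}
The operator $K$ is a quadratic function of $\mu$. Let $\dot K$ be its derivative in the direction $-\ric.\,\mu$,
and similarly for $P$ and $Q$. The following identity is the key to all our results.

\begin{lemma}\label{l:ric}
For every $X\in\n$, \ $\la(\dot K+2K^2)X,X\ra=-\frac14\|W_X\|^2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:three}
\begin{gathered}
\|T_X\|^2=4\Tr(\ric\,[\ad_X,\ad_X^*]),\qquad \|S_X\|^2=-4\Tr(\ric J_XJ_X^*),\\
\la T_X,S_X\ra=16\la PX,QX\ra .
\end{gathered}
\end{equation}
The first equation is \eqref{eq:der}.

For the second one, note that $\la S_X(Y,Z),U\ra=-\la(\ad_UJ_X+J_X\ad_U^*)Y,Z\ra$. The closed two-form $\omega=-dX$
corresponds to the operator $J_X$, and $\widehat A\omega$ corresponds to $AJ_X+J_XA^*$. The squared norm of a
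skew-symmetric operator is twice that of its two-form. Hence $\|S_X\|^2=2\sum_m\|\widehat{\ad}_{E_m}\omega\|^2$. In
degree two, the last sum in Lemma~\ref{l:boch} equals $\|d^*\omega\|^2$. So
$\|S_X\|^2=-4\la\widehat{\ric}\,\omega,\omega\ra=-4\Tr(\ric J_XJ_X^*)$.

For the third one, use the skew-symmetry of $T_X$, then \eqref{eq:T} and \eqref{eq:nil}:
\begin{align*}
\la T_X,S_X\ra&=2\sum\nolimits_i\Tr\bigl(\ad_{J_XE_i}T_X(E_i,\cdot)\bigr)
=2\sum\nolimits_i\Tr\bigl(\ad_{J_XE_i}[\ad_X^*,\ad_{E_i}]\bigr)\\
&=2\sum\nolimits_i\Tr\bigl(\ad_X^*\ad_{[E_i,J_XE_i]}\bigr)=16\la QX,PX\ra .
\end{align*}

Now differentiate \eqref{eq:PQ} using \eqref{eq:var} with $A=-\ric$. By \eqref{eq:three},
\[
\la\dot QX,X\ra=-\tfrac14\|T_X\|^2+2\la\ric X,QX\ra,\qquad
\la\dot PX,X\ra=-\tfrac14\|S_X\|^2-2\la\ric X,PX\ra .
\]
As $\|T_X\|^2+\|S_X\|^2=\|W_X\|^2+32\la PX,QX\ra$, the sum of these equations is
\[
\la\dot KX,X\ra=-\tfrac14\|W_X\|^2-8\la PX,QX\ra-2\|PX-QX\|^2=-\tfrac14\|W_X\|^2-2\|KX\|^2 .\qedhere
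\]
\end{proof}

Given a self-adjoint $\lf\subset\Der(\n)$, with $\{A_a\}$ as in Lemma~\ref{l:cas}, put
\[
\Phi(X,Y)=2\sum\nolimits_a\la A_aX,Y\ra A_a\in\lf,\qquad V^\lf_X(Y,Z)=\Phi(X,Z)Y-\Phi(X,Y)Z,
\]
and $\psi_\lf=\sum_a(\Tr A_a)A_a\in\lf$. We will see in Lemma~\ref{l:par} that $W-V^\lf$ is the defect of the Jacobi
identity mentioned in the Introduction.

\begin{lemma}\label{l:contr}
Let $\lf\subset\Der(\n)$ be self-adjoint. For $A\in\lf$ and $X,Y\in\n$,
\begin{align}
\sum_i\la W_X(Y,E_i),AE_i\ra&=-2\la KAX,Y\ra,&
\sum_i\la V^\lf_X(Y,E_i),AE_i\ra&=-2\la(\id-C_\lf)AX,Y\ra,\label{eq:cA}\\
\sum_i\la W_X(Y,E_i),E_i\ra&=-4\la PX,Y\ra,&
\sum_i\la V^\lf_X(Y,E_i),E_i\ra&=-2\la(\psi_\lf-C_\lf)X,Y\ra.\label{eq:cI}
\end{align}
Moreover, for every self-adjoint $\lf'\subset\lf$,
\begin{equation}\label{eq:pair}
\la W_X,V^\lf_X\ra=8\la KC_\lf X,X\ra,\qquad \la V^\lf_X,V^{\lf'}_X\ra=8\la(\id-C_\lf)C_{\lf'}X,X\ra .
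\end{equation}
\end{lemma}

\begin{proof}
Let $A\in\lf$. By \eqref{eq:T} and \eqref{eq:nil}, applied to the derivation $A^*$,
\[
\sum\nolimits_i\la T_X(Y,E_i),AE_i\ra=\Tr(\ad_X^*[\ad_Y,A^*])=-\Tr(\ad_X^*\ad_{A^*Y})=-2\la AQX,Y\ra .
\]
With $\id$ in place of $A$ this sum is zero, as the operator \eqref{eq:T} is traceless. Next, both for $A\in\lf$ and
for $A=\id$ we have $\Tr(\ad_{J_XY}A)=0$, so
\begin{align*}
\sum\nolimits_i\la S_X(Y,E_i),AE_i\ra&=\sum\nolimits_i\la Y,[AE_i,J_XE_i]\ra\\
&=\tfrac12\sum\nolimits_{i,j}\la X,[E_i,E_j]\ra\la Y,[AE_i,E_j]+[E_i,AE_j]\ra .
\end{align*}
This equals $2\la APX,Y\ra$ for $A\in\lf$, and $4\la PX,Y\ra$ for $A=\id$. The two formulas for $W$ follow. The two
formulas for $V^\lf$ follow from \eqref{eq:cas}, since for any $A\in\End(\n)$,
\[
\sum\nolimits_i\la V^\lf_X(Y,E_i),AE_i\ra=-2\sum\nolimits_a\bigl\la(\Tr(A_a^*A)A_a-A_a^*AA_a)X,Y\bigr\ra .
\]
Finally, $\la\nu,V^\lf_X\ra=-4\sum_{a,i}\la\nu(A_aX,E_i),A_aE_i\ra$ for any skew-symmetric bilinear $\nu$. With
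$\nu=W_X$, equation \eqref{eq:cA} gives the first formula of \eqref{eq:pair}, as $K$ commutes with $\lf$. The second
one is obtained in the same way by pairing $\nu=V^\lf_X$ with $V^{\lf'}_X$.
\end{proof}

\begin{proposition}\label{p:main}
Suppose that \eqref{eq:sol} holds, and let $\lf\subset\Der(\n)$ be self-adjoint. Then
\begin{equation}\label{eq:main}
K+C_\lf\le\id,\qquad C_\lf\le\phi\le2\id-C_\lf,\qquad \Tr\phi\ge\tfrac13(2n+\Tr C_\lf).
\end{equation}
The last inequality is an equality if and only if $K+C_\lf=\id$, and in that case $W=V^\lf$.
\end{proposition}

\begin{proof}
By \eqref{eq:sol}, $-\ric.\,\mu=\id.\,\mu=-\mu$. So $\dot K=-2K$, and Lemma~\ref{l:ric} gives
$\|W_X\|^2=8\la(K-K^2)X,X\ra$. Put $L=K+C_\lf$. By \eqref{eq:pair} with $\lf'=\lf$,
\[
\|W_X-V^\lf_X\|^2=8\la(K-K^2-2KC_\lf+C_\lf-C_\lf^2)X,X\ra=8\la(L-L^2)X,X\ra .
\]
Hence $L\le\id$, and $L=\id$ implies $W=V^\lf$. By \eqref{eq:K}, $\id-K\le\phi\le\id+K$ and $\Tr K=3(n-\Tr\phi)$.
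The remaining claims follow.
\end{proof}

\begin{lemma}\label{l:par}
{\ }
\begin{enumerate}[\rm 1.]
\item Let $\n$ be a metric nilpotent Lie algebra, and let $\lf\subset\Der(\n)$ be a self-adjoint subalgebra whose
center contains a symmetric element $H>0$. If $W=V^\lf$, then $\lf\ltimes\n$ is a parabolic subalgebra of a real
semisimple Lie algebra, with nilradical $\n$. Moreover, $K+C_\lf=\id$ and $\ric=\psi_\lf-\id$.
\item Let $\n$ be the nilradical of a parabolic subalgebra of a real semisimple Lie algebra $\g$. Then the
assumptions of assertion~1, including $W=V^\lf$, hold for some inner product on $\n$, with $\lf$ the image of a Levi
factor in $\Der(\n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\bar\n=\{X^*:X\in\n\}$ be a copy of $\n$, and let $\g=\bar\n\oplus\lf\oplus\n$. Then $*$ is a linear
involution of $\g$. Give $\g$ the orthogonal sum of the inner products on $\bar\n$ and $\n$ and of
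$\frac12\kappa(A,F^*)$ on $\lf$. Extend the bracket of $\lf\ltimes\n$ to a skew-symmetric bracket on $\g$ by
\begin{equation}\label{eq:br}
\begin{gathered}
{}[X^*,Y^*]=[Y,X]^*,\qquad [A,X^*]=-(A^*X)^*,\\
[X^*,Y]=\ad_X^*Y-\Phi(X,Y)+(\ad_Y^*X)^* .
\end{gathered}
\end{equation}
As $\Phi(X,Y)^*=\Phi(Y,X)$, we have $[u,v]^*=[v^*,u^*]$ for all $u,v\in\g$.

The form $\beta(u,v)=\la u,v^*\ra$ is symmetric and nondegenerate, and $\beta([u,v],w)$ is a three-form. Indeed, it
takes the value $\la[Y,Z],X\ra$ on each cyclic permutation of $(Y,Z,X^*)$, and the value $\la AY,X\ra$ on each cyclic
permutation of $(A,Y,X^*)$. The triples $(Y^*,Z^*,X)$ are handled by applying $*$, those from $\lf$ by the invariance
of $\kappa$, and on the remaining types of triples it vanishes. Both $\beta$ and this three-form are $\lf$-invariant,
since $A$ and $A^*$ are derivations of $\n$. So $\lf$ acts on $\g$ by derivations.

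It follows that $\beta([[u,v],w]+[[v,w],u]+[[w,u],v],z)$ is a four-form. It vanishes if one argument lies in $\lf$,
if three lie in $\n$, or if three lie in $\bar\n$. The only case left is that of two arguments in $\n$ and two in
$\bar\n$. Thus the Jacobi identity is equivalent to the vanishing of the $\n$-component of
\[
[X^*,[Y,Z]]-[[X^*,Y],Z]-[Y,[X^*,Z]],\qquad X,Y,Z\in\n .
\]
By \eqref{eq:br}, that component is
\[
T_X(Y,Z)-S_X(Y,Z)+\Phi(X,Y)Z-\Phi(X,Z)Y=(W_X-V^\lf_X)(Y,Z).
\]

So $\g$ is a Lie algebra. The invariance of $\beta$ shows that the adjoint of $\ad_u$ is $\ad_{u^*}$, so $\g$ is
reductive. The operator $\ad_H$ is negative on $\bar\n$, zero on $\lf$ and positive on $\n$. Hence the center of $\g$
lies in $\lf$, and it is zero because $\lf$ acts faithfully on $\n$. Therefore $\g$ is semisimple, and $\lf\oplus\n$
is the parabolic subalgebra defined by $H$, with nilradical $\n$.

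Taking $A=H$ in \eqref{eq:cA} gives $K=\id-C_\lf$, and \eqref{eq:cI} gives $2P=\psi_\lf-C_\lf$. So
$\ric=2P-K=\psi_\lf-\id$.

2. There are a Cartan involution $\theta$ and an element $H=-\theta H$ of $\g$ such that $\n$ is the sum of the
eigenspaces of $\ad_H$ with positive eigenvalues, and $\lf=\ker\ad_H$ is a Levi factor. The $\lf$-module
$\bar\n=\theta\n$ is dual to $\n$, so the kernel of the action of $\lf$ on $\n$ is an ideal of $\g$. Factoring it
out, we may assume that $\lf\subset\Der(\n)$. The Killing form $B_\g$ then restricts to $2\kappa$ on $\lf$. Put
$u^*=-\theta u$ and $\la u,v\ra=\frac14B_\g(u,v^*)$. The adjoint of $\ad_u$ is $\ad_{u^*}$. Hence $\lf$ is
self-adjoint, and taking inner products with $\n$, $\lf$ and $\bar\n$ shows that the bracket of $\g$ is given by
\eqref{eq:br}. By the computation above, the Jacobi identity of $\g$ gives $W=V^\lf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
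Choose an inner product satisfying \eqref{eq:sol}. Let $\lf$ be the centralizer of $\phi$, and let $\tg$ be as in
Lemma~\ref{l:cas}. By that lemma, $C=C_\lf=\sum_aA_a^*A_a$ is defined. It is positive, since $\lf$ contains the
invertible operator $\phi$.

1. This is part of \eqref{eq:main}.

2. The two inequalities follow from Proposition~\ref{p:main} applied to $\lf$ and to $\tg$, as $\Tr C_\tg=r$. If
equality holds in (a), then $W=V^\lf$, and Lemma~\ref{l:par} with $H=\phi$ shows that $\n$ is the nilradical of a
parabolic subalgebra. If it holds in (b), we obtain in the same way the parabolic subalgebra $\tg\ltimes\n$. It is
solvable, so its complexification is a Borel subalgebra.

Conversely, let $\n$ be the nilradical of a parabolic subalgebra. By Lemma~\ref{l:par}, there are an inner product
and a self-adjoint $\lf'$ with $W=V^{\lf'}$, $K=\id-C_{\lf'}$ and $\ric=\psi_{\lf'}-\id$. As the pre-Einstein
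derivation is unique up to automorphism, we may take $\phi=\psi_{\lf'}$. Then $\lf'\subset\lf$, since $\lf'$ commutes
with $\ric$. The left-hand sides of the two equations \eqref{eq:pair} now coincide, so
$(\id-C_{\lf'})C=(\id-C)C_{\lf'}$. As $C$ commutes with $C_{\lf'}$, we get $C=C_{\lf'}$. Hence $K+C=\id$, and
equality holds in (a).

Now let $\n^\bc$ be the nilradical of a Borel subalgebra of a semisimple algebra of rank $r_0$, and let $\n_0$ be the
corresponding nilradical in the split real form. For $\n_0$, the algebra $\lf'$ is abelian of dimension $r_0$, so the
pre-Einstein derivation of $\n_0$ has trace $\frac13(2n+r_0)$. Einstein nilradicals with isomorphic complexifications
have the same eigenvalue type \cite[Theorem~6]{Ni2}, and the type determines the spectrum of $\phi$ because
$\Tr\phi^2=\Tr\phi$. So $\Tr\phi=\frac13(2n+r_0)$. Since $r\ge r_0$, equality holds in (b).

3. The operator $\widehat\phi$ commutes with $d$ and $d^*$, so we may identify $H_k(\n)$ with the space of harmonic
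$k$-forms. On $k$-forms, $\widehat{\ric}=\widehat\phi-k\id$. If $\omega\ne0$ is harmonic and
$\widehat\phi\omega=\lambda\omega$, then $\lambda\le k$ by Lemma~\ref{l:boch}. As $\n$ is unimodular, the Hodge dual
of $\omega$ is a harmonic $(n-k)$-form. Its eigenvalue is $\Tr\phi-\lambda$, so $\Tr\phi-\lambda\le n-k$.

4. The eigenvalues are rational by \cite[Theorem~1]{Ni2} and lie in $(0,2)$ by assertion~1. Consider the parabolic
subalgebra of $\mathfrak{sl}(N,\br)$ with three diagonal blocks of sizes $p,q,s$. By Lemma~\ref{l:par}, the
pre-Einstein derivation of its nilradical is the element $\psi$ of the Levi factor with $\kappa(\psi,A)=\Tr_\n A$ for
all $A$ in that factor. Here $\kappa$ is $N$ times the trace form of $\br^N$, so $\psi$ is the matrix acting on the
blocks by $\frac{q+s}N$, $\frac{s-p}N$, $-\frac{p+q}N$. Its eigenvalues on $\n$ are $1-\frac sN$, $1-\frac pN$ and
$1+\frac qN$. These give every rational number in $(0,2)$ except $1$, which occurs for abelian algebras.

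The ratio $\frac1n\Tr\phi$ exceeds $\frac23$ by assertion~2, and it is at most $1$ as $n-\Tr\phi=\Tr(\id-\phi)^2$.
For the strictly upper triangular $N\times N$ matrices it equals $\frac23+\frac2{3N}$, by 2(b). Equation
\eqref{eq:sol} is preserved by orthogonal direct sums. So the sums of copies of this algebra and of $\br$ give all
the rational ratios in $[\frac23+\frac2{3N},1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
We may assume that $\n$ is nonabelian.

1. The derivative of $\scal=-\frac14\|\mu\|^2$ in the direction $-\ric.\,\mu$ is $2\|\ric\|^2$. By \eqref{eq:K} and
Lemma~\ref{l:ric},
\[
6\|\ric\|^2=-\Tr\dot K\ge2\Tr K^2\ge\tfrac2n(\Tr K)^2=\tfrac{18}n\scal^2 .
\]

2. By \cite{La3}, the flow exists for all $t\ge0$ and is equivalent, up to isometries, to the equation
$\frac{d}{dt}\mu=-\ric.\,\mu$ with the inner product fixed. The largest eigenvalue $k(t)$ of $K$ is positive and
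locally Lipschitz. Where it is differentiable, $k'=\la\dot KX,X\ra$ for a corresponding unit eigenvector $X$, so
$k'\le-2k^2$ by Lemma~\ref{l:ric}. Thus $(1/k)'\ge2$ almost everywhere, and
\begin{equation}\label{eq:Kt}
K\le\tfrac1{2t}\id .
\end{equation}
The estimates now follow from \eqref{eq:K}.

If \eqref{eq:sol} holds at $t=0$, then $\scal^2/\|\ric\|^2=n-\Tr\phi$, and $\ric=(1+2t)^{-1}(\phi-\id)$ along the
flow. So the constants are optimal by assertion~4 of Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
By \cite[Theorem~5]{Ni2}, the closure of the orbit $G_\phi.\mu$ contains either the zero bracket or an Einstein
nilradical with the same $\phi$. Suppose that the pre-Einstein derivation of a nilpotent Lie algebra has an
eigenvalue outside $(0,2)$, or that $\Tr\phi\le\frac23n$. Then the second possibility is excluded, so the closure of
$G_\phi.\mu$ contains zero.
\end{remark}

\begin{example}\label{ex:types}
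Taking $\lf=\br\phi$ in \eqref{eq:main} gives $\lambda^2\le\min(\lambda,2-\lambda)\Tr\phi$ for every eigenvalue
$\lambda$ of $\phi$. For the eigenvalue type $(1,2,3;d_1,d_2,d_3)$, the top eigenvalue gives $d_1\le2d_2+9d_3-9$. The
cone condition of \cite{Ni1} for this type is $d_1^{-1}\le2d_2^{-1}+d_3^{-1}$, which does not bound $d_1$ from above.

For the type $(1,2,\dots,k;k,1,\dots,1)$, the top eigenvalue of $\phi$ tends to $\frac32$ and $\frac1n\Tr\phi$ tends
to $\frac38$ as $k\to\infty$. For large $k$, this type satisfies $0<\phi<2\id$ but is excluded by the trace
inequality.
\end{example}

\begin{example}\label{ex:tail}
Let $\n$ have the basis $X_1,\dots,X_{m+2}$, $Z_{ij}$ $(i<j)$, $U_1,U_2,U_3$, with nonzero brackets
\[
[X_i,X_j]=Z_{ij},\qquad [X_1,Z_{12}]=U_1,\qquad [X_1,U_1]=U_2,\qquad [X_1,U_2]=U_3 .
\]
The diagonal derivations form a maximal torus, so $\phi$ can be taken to be the orthogonal projection of $\id$ to
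it. Its eigenvalues $a,b,c,\dots,c$ on the $X_i$ satisfy
\begin{gather*}
(m+31)a+10b+mc=m+11,\qquad 10a+(m+5)b+mc=m+5,\\
a+b+(2m+1)c=m+2 .
\end{gather*}
Hence $(a,b,c)=\frac12(1,1,1)+\frac1{4m}(-39,-11,1)+O(m^{-2})$. For large $m$ we get $0<a<b<c<a+b$.

The centralizer of $[\n,\n]$ and the second center of $\n$ project to $\Span(X_i:i\ge2)$ and $\Span(X_i:i\ge3)$ in
$\n/[\n,\n]$. Every derivation preserves these two subspaces. It follows that \eqref{eq:old} holds, and that the
centralizer of $\phi$ is the reductive algebra $\br^2\oplus\mathfrak{gl}(m)$. However, the eigenvalue $4a+b$ on $U_3$
tends to $\frac52$, so $\n$ violates assertion~1 of Theorem~\ref{t:main} for large $m$.
\end{example}

\section{Applications of Theorems~\ref{t:main} and \ref{t:flow}}
\label{s:appl}

In this section we prove Theorem~\ref{t:stab}. Consider a solvsoliton with $\ric=-\id+D$, and let $\mathbf L$ be the
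linearization at it of the curvature-normalized Ricci flow, in the DeTurck gauge. The soliton is \emph{strictly
linearly stable} if $(\mathbf Lh,h)\le-\epsilon\|h\|^2$ in $L^2$, for some $\epsilon>0$ and all compactly supported
symmetric two-tensors $h$. By \cite[Section~2]{JPW},
\begin{align}
(\mathbf Lh,h)&=-\|\nabla h\|^2+2(\Ro h,h)-\tfrac12\Tr D\,\|h\|^2,\label{eq:L1}\\
(\mathbf Lh,h)&\le(\Ro h+\ric\circ\,h,h)-\tfrac12\Tr D\,\|h\|^2 .\label{eq:L2}
\end{align}
Here $\la\Ro h,h\ra=\sum_{j\ne k}\sec(E_j,E_k)h_jh_k$, where $\{E_i\}$ is an orthonormal basis with $hE_i=h_iE_i$.
We show that $K$ controls both curvature terms.

\begin{lemma}\label{l:curv}
Let $\s$ be a metric Lie algebra whose Killing form $B$ is positive semidefinite, and define $K$ by \eqref{eq:PQ}.
Then $\la\Ro h,h\ra\le\frac52\Tr(Kh^2)$ for every symmetric $h$. If $\s$ is nilpotent, then also
$\la\Ro h,h\ra+\Tr(\ric h^2)\le\frac52\Tr(Kh^2)$.
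\end{lemma}

\begin{proof}
Let $c_{jk}^i=\la[E_j,E_k],E_i\ra$. By \cite[Lemma~1.1]{Mil},
\[
\sec(E_j,E_k)=\sum\nolimits_i\Bigl(-\tfrac34(c_{jk}^i)^2+\tfrac12c_{jk}^i(c_{ki}^j+c_{ij}^k)
+\tfrac14(c_{ki}^j-c_{ij}^k)^2-c_{ij}^jc_{ik}^k\Bigr),
\]
and the right-hand side vanishes for $j=k$. For a polynomial $f$ in $h_i,h_j,h_k$, write
$\{f\}=\sum_{i,j,k}(c_{jk}^i)^2f$. Multiplying by $4h_jh_k$, summing and renaming the indices, we obtain
\begin{align*}
4\la\Ro h,h\ra&=\{h_i(h_j+h_k)-3h_jh_k\}+2M-2\sum_jh_j^2B(E_j,E_j)-4\sum_i\Bigl(\sum_jc_{ij}^jh_j\Bigr)^2\\
&\le\{h_i(h_j+h_k)-3h_jh_k\}+2M,
\end{align*}
where $M=\sum_{i,j,k}c_{jk}^ic_{ji}^k(h_j-h_i)(h_j-h_k)$. We have $M=\sum u_{jki}u_{jik}$ both for
$u_{jki}=c_{jk}^i(h_j-h_i)$ and for $u_{jki}=c_{jk}^i(h_j-h_k)$. By the Cauchy--Schwarz inequality,
\[
M\le M_1:=\tfrac12\{(h_j-h_i)^2+(h_k-h_i)^2\},\qquad M\le M_2:=\{(h_j-h_k)^2\}.
\]
Since $4\Tr(Kh^2)=\{h_i^2+h_j^2+h_k^2\}$, the bound $M\le M_1$ gives
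\[
10\Tr(Kh^2)-4\la\Ro h,h\ra\ge\bigl\{\tfrac12(h_i+h_j+h_k)^2+(h_j+h_k)^2\bigr\}\ge0 .
\]
If $\s$ is nilpotent, then $4\Tr(\ric h^2)=\{h_i^2-h_j^2-h_k^2\}$, and the bound $M\le\frac23M_1+\frac13M_2$ gives
\[
10\Tr(Kh^2)-4\la\Ro h,h\ra-4\Tr(\ric h^2)\ge\bigl\{\tfrac16(h_i+h_j+h_k)^2+2(h_j+h_k)^2\bigr\}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
1. Nilsolitons of dimension $n\le6$ are strictly linearly stable by \cite{JPW}. Let $n\ge7$ and normalize as in
\eqref{eq:sol}, so that $D=\phi$. By Theorem~\ref{t:main}, $\Tr\phi\ge\frac13(2n+1)\ge5$. By
Proposition~\ref{p:main}, $K\le(1-\delta)\id$, where $\delta>0$ is the least eigenvalue of $C$. Then \eqref{eq:L2}
and Lemma~\ref{l:curv} give $(\mathbf Lh,h)\le-\frac52\delta\|h\|^2$.

2. By \cite{La4}, a solvsoliton is isometric to one whose metric Lie algebra is an orthogonal semidirect sum
$\s=\ag\ltimes\n$ of the following form. The algebra $\n$ satisfies \eqref{eq:sol}, and $\ag$ is an abelian algebra
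of symmetric derivations of $\n$, with $|A|^2=\Tr A^2$. Moreover, $D=0$ on $\ag$ and $D=\phi-H$ on $\n$, where
$H\in\ag$ is defined by $\la H,A\ra=\Tr A$. Hence $\Tr D=\Tr\phi-|H|^2$. As $\Tr A=\Tr(\phi A)$, the element $H$ is
the orthogonal projection of $\phi$ to $\ag$, so $|H|^2\le\Tr\phi^2=\Tr\phi$.

The Killing form of $\s$ is positive semidefinite, since $B(A+X,A+X)=\Tr A^2$. By \eqref{eq:PQ} and \eqref{eq:nil},
the operator $K_\s$ of $\s$ preserves $\ag$ and $\n$. It equals $\frac12\id$ on $\ag$, and it equals
$K+\sum_aA_a^2=K+C_\ag$ on $\n$. So $K_\s\le\id$ by Proposition~\ref{p:main}, and Lemma~\ref{l:curv} gives
$\la\Ro h,h\ra\le\frac52|h|^2$.

The left-invariant vector field $H$ has divergence $-|H|^2$. Integration by parts gives
$|H|^2\|h\|^2=2(\nabla_Hh,h)$, and so $\|\nabla h\|^2\ge\frac14|H|^2\|h\|^2$. By \eqref{eq:L1},
\[
(\mathbf Lh,h)\le\bigl(5-\tfrac14|H|^2-\tfrac12(\Tr\phi-|H|^2)\bigr)\|h\|^2\le\bigl(5-\tfrac14\Tr\phi\bigr)\|h\|^2 .
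\]
Finally, $\dim\ag\le n$, so \eqref{eq:main} with $\lf=\ag$ gives
$\Tr\phi\ge\frac13(2n+\dim\ag)\ge\frac12\dim\s$. If $\dim\s>40$, then $\Tr\phi>20$, which proves the stability. The
claim for homogeneous Einstein manifolds follows from \cite{BL1,BL2}.

3. Lemma~\ref{l:curv} with $h=\diag(1,\pm1,0,\dots,0)$ shows that $|\sec|$ is at most $\frac52$ times the largest
eigenvalue of $K$. It remains to use the bound $K_\s\le\id$ for a solvsoliton, and \eqref{eq:Kt} for the flow.
\end{proof}

\end{document}
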